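\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{booktabs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prb}{\mathbb{P}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\OPT}{\operatorname{OPT}}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\polylog}{\operatorname{polylog}}
\newcommand{\src}{\operatorname{source}}
\newcommand{\snk}{\operatorname{sink}}
\newcommand{\DSN}{\textup{\textsc{DSN}}}

\title{A $k^{1/6-\varepsilon}$ Lower Bound for Online Directed Steiner Network}
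\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In online Directed Steiner Network (DSN), $k$ terminal pairs of a known $n$-vertex digraph arrive one by one, and each must be connected at once by edges that are never removed. In terms of $k$, the best known competitive ratio is $k^{1/2+\varepsilon}\polylog(n)$. Hoppenworth, Long, Mahabadi, and Tarnawski recently gave the first superpolylogarithmic lower bound that needs no complexity assumption. Their instances have many demands, and the ratio they force is $\exp(\Theta(\sqrt{\log k}))$.

We prove a lower bound of $k^{1/6-\varepsilon}$ for every $\varepsilon>0$. It is information-theoretic, applies to randomized algorithms against an oblivious adversary, and uses unit-cost DAGs of size quasipolynomial in $k$. Hence the best exponent $\alpha$ for which ratio $k^{\alpha}\polylog(n)$ is achievable lies between $1/6$ and $1/2$.

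We keep the hidden polynomial of the earlier proof, but let a single demand check all the points of a short line. Random hashing lets a path remember a polynomial while it crosses edges shared with other demands, and convexity keeps the path on its intended route.
\end{abstract}

\section{Introduction}

An instance of Directed Steiner Network (\DSN), also known as Directed Steiner Forest, is an edge-weighted digraph on $n$ vertices together with $k$ ordered terminal pairs. The task is to buy a cheap set of edges that contains a path for each pair. In the online version the graph is given in advance, while each pair is revealed only after the previous one has been connected. Purchases are final, and the algorithm is compared with the cheapest solution for the whole sequence.

The number of demands is the parameter in which the general problem is best understood. Offline, Chekuri, Even, Gupta, and Segev~\cite{CEGS11} gave an $O(k^{1/2+\varepsilon})$-approximation. Online, Chakrabarty, Ene, Krishnaswamy, and Panigrahi~\cite{CEKP18} obtained the randomized competitive ratio $O(k^{1/2+\varepsilon}\polylog(n))$. Their algorithm is also an ingredient of the bounds in terms of $n$ for unit costs~\cite{GLQ21,BL25}.

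For efficient algorithms there is good evidence that a power of $k$ is needed. Dinur and Manurangsi~\cite{DM18} proved $k^{1/4-o(1)}$ hardness under ETH, and Manurangsi, Rubinstein, and Schramm~\cite{MRS21} ruled out ratio $o(\sqrt k)$ under the Strongish Planted Clique Hypothesis. Such results do not constrain an online algorithm with unlimited computation. This leads to the question:
\emph{how large a power of $k$ is forced by not knowing the future?}

Lower bounds inherited from Online Set Cover~\cite{AAABN09,Kor04,Lev26} are polylogarithmic in $n$. In particular, Korman's $\Omega(k)$ bound has $k=\Theta(\log n)$, so it is absorbed by the $\polylog(n)$ factor. The first bound to go further is recent.

\begin{theorem}[Hoppenworth--Long--Mahabadi--Tarnawski~\cite{HLMT26}]
\label{thm:hlmt}
There is an infinite family of unit-cost DAGs on which every randomized online \DSN{} algorithm has competitive ratio $\exp(\Omega(\sqrt{\log n}))$ against an oblivious adversary.
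\end{theorem}

Their instances satisfy $\log k=\Theta(\log n)$, and they show that their analysis of these instances is tight. All of these results are therefore consistent with a $k^{o(1)}\polylog(n)$-competitive algorithm; see Table~\ref{tab:summary}.

\begin{table}[t]
\centering
\caption{Unconditional lower bounds for randomized online \DSN{} against an oblivious adversary, written in terms of the number $k$ of demands.}
\label{tab:summary}
\smallskip
\begin{tabular}{lll}
\toprule
Reference & Lower bound & Number of vertices \\
\midrule
\cite{Kor04} & $\Omega(k)$ & $2^{\Theta(k)}$ \\
\cite{HLMT26} & $\exp(\Omega(\sqrt{\log k}))$ & $k^{O(1)}$ \\
\textbf{This work} & $k^{1/6-\varepsilon}$ & $\exp((\log k)^{O(1/\varepsilon)})$ \\
\bottomrule
\end{tabular}
\end{table}

\paragraph{Our contribution.}
In the same model and on the same class of graphs, we raise the dependence on $k$ to a polynomial with an explicit exponent.

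\begin{theorem}[Main theorem]
\label{thm:main}
For every $\varepsilon\in(0,1/6)$ there is a constant $C=O(1/\varepsilon)$ such that the following holds for all sufficiently large $k$. There is a unit-cost DAG $J$ with at most $\exp((\log k)^C)$ vertices on which every randomized online \DSN{} algorithm $\mathcal A$ has a sequence $\sigma$ of at most $k$ demands, independent of its random tape $\omega$, with
\[
  \E_\omega[\cost_{\mathcal A}(\sigma,\omega)]\ \ge\ k^{1/6-\varepsilon}\,\OPT_J(\sigma).
\]
\end{theorem}

On these graphs $2^{(\log n)^{o(1)}}=k^{o(1)}$, which gives the following.

\begin{corollary}
\label{cor:exponent}
For $\alpha<1/6$, no randomized online \DSN{} algorithm has competitive ratio $k^{\alpha}\,2^{(\log n)^{o(1)}}$, whatever its running time. In particular, the exponent $1/2$ of~\cite{CEKP18} cannot be lowered below $1/6$.
\end{corollary}

We do not determine the optimal exponent. The improvement also concerns $k$ only: as a function of $n$ alone, Theorem~\ref{thm:main} gives $\exp(\Omega((\log n)^{1/C}))$, which is superpolylogarithmic but smaller than the bound of Theorem~\ref{thm:hlmt}.

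\paragraph{Our proof technique.}
As in~\cite{HLMT26}, the adversary hides a low-degree polynomial and reveals one independent evaluation per round. A solution buys \emph{point labels}, which give values at points, and \emph{line labels}, which give restrictions to lines. The optimum reuses its point labels in every round, and we show that an online algorithm cannot.

In~\cite{HLMT26} a demand compares one line label with one point label. In our graph the path of a demand alternates between line labels and point labels, and visits polylogarithmically many points of one line. This allows us to use short lines in a space with only polynomially many points. The difficulty is that point labels are shared between demands, so a path that crosses one forgets both its line label and the demand it serves. We restore the first piece of information by hashing and the second by convexity.

\paragraph{Consequences for other problems.}
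The theorem applies to directed buy-at-bulk network design, which contains \DSN{} and for which~\cite{CEKP18} prove the same upper bound. As in~\cite{HLMT26}, all paths between a terminal pair have equal length. So the $k^{1/6-\varepsilon}$ bound also holds for online directed pairwise spanners and pairwise distance preservers~\cite{GLQ21}.

\paragraph{Outline.}
Section~\ref{sec:related} discusses earlier work, and Section~\ref{sec:overview} explains the proof informally. Section~\ref{sec:prelim} fixes the parameters and proves three elementary tools. Section~\ref{sec:instance} builds the graph and the random demand sequence. Section~\ref{sec:lower} bounds the cost of an online algorithm.

\subsection{Related work}
\label{sec:related}

\paragraph{Comparison with the earlier online lower bound.}
From~\cite{HLMT26} we take the hidden polynomial, the two kinds of labels, the representation of a label by a chain of unit edges, and the averaging over rounds in Proposition~\ref{prop:distributional}. Their proof goes through an online form of Min-Rep, following the offline reduction of Dodis and Khanna~\cite{DK99}, and uses a Johnson-type list-recovery bound. We work directly with paths through many labels, and interpolation replaces list recovery. Recovering a value of a polynomial from a line through the point is the classical self-reduction of Beaver and Feigenbaum~\cite{BF90}.

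\paragraph{Unique paths from convexity.}
Steps taken from a strictly convex set force a path between suitable endpoints to be straight. The idea goes back to Behrend~\cite{Beh46} and is standard in lower bounds for shortcuts and preservers~\cite{Hes03,CE06,AB18}. Here the straight paths are also the lines along which the polynomial is decoded.

\paragraph{Random constraints and short records.}
We choose our hash functions by a union bound over all cheap solutions, as is common for integrality gaps of Min-Rep and spanners~\cite{DK11}. In recent offline reductions for Directed Steiner Tree, such as that of Belgi and Nutov~\cite{BN26}, paths merge at a vertex that holds only a short record of their choices. Our hash values play a loosely similar role, though the analysis is different.

\section{Technical overview}
\label{sec:overview}

We aim for a ratio of about $R$, using $R$ rounds. This section is informal and ignores factors $R^{O(\varepsilon)}$.

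\paragraph{Short lines.}
An $R$-competitive algorithm can afford about $R$ labels wherever the optimum buys one. If each demand tests one point of a line, the line must have more than $R$ points, or the algorithm will buy a separate line label for each point. This is one reason for the large number of demands in~\cite{HLMT26}.

We use a polynomial $P$ of degree $d=\polylog(R)$ and test $L=4d$ points per line. Round $t$ reveals $b_t=P(y_t)$ at a public \emph{target} $y_t$. The values of $P$ lie in a very large field, which increases the number of vertices but not the number of demands. The algorithm has bought only polynomially many field elements as point labels. So with probability at least $1/2$, no degree-$d$ polynomial with value $b_t$ at the target takes previously bought values at more than $d$ of the $L$ points. It remains to make the algorithm use \emph{one} such polynomial at many points.

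\paragraph{Remembering a line label.}
A path leaves a line label $g$, crosses a point label, and enters the next line label $g'$. We would like to force $g'=g$, but the point label must be reusable in all rounds and cannot store $g$. We therefore keep $W$ copies of each point label, all of which the optimum buys. The path must cross the copy numbered $h(g)$, where $h$ is a random hash function. It can then \emph{switch} from $g$ to $g'\ne g$ only if $h(g)=h(g')$.

\paragraph{Lanes.}
The hash functions are public, and collisions are easy to find for any one of them. Each line label must therefore be tested by many demands with different hash functions, and a path must be unable to borrow the edges of another demand. To arrange this we place the labels in a grid and assign to each demand a straight \emph{lane}. The direction of the lane encodes the target and one of $W$ \emph{keys}. The directions lie on a paraboloid, so the endpoints of a demand determine its lane.

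\paragraph{Two switches are needed.}
Both terminals enforce the value $b_t$. A path that switches at most once therefore uses one polynomial with that value at half of its points, and needs many new point labels. To avoid this it must switch away from such a polynomial and later switch back. That takes three line labels and two collisions, so the expected number of ways to do it is about $R^3/W^2$. Thus $W=R^{3/2}$ suffices.

\paragraph{Number of demands.}
The grid needs $R^2$ positions for the lines and a further factor $W$ for the keys. In each of the $R$ rounds, every starting position is used with every key. The total is $R\cdot R^2W\cdot W=R^6$ demands.

\paragraph{Discussion and open problems.}
The main open question is whether the exponent $1/2$ is optimal for algorithms with unlimited computation. We can neither prove nor refute this. The count above shows where our construction loses: a factor $R^3$ comes from the rounds and the lines, and another factor $R^3$ from hashing. We also do not know whether exponent $1/6$ can be reached with $n=k^{O(1)}$. Our graphs are quasipolynomial because a line label lists all $d+1$ coefficients of a polynomial over a large field.

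\section{Preliminaries}
\label{sec:prelim}

\paragraph{Online DSN.}
All our edges have cost $1$. For a demand sequence $\sigma$ on a digraph $J$, let $\OPT_J(\sigma)$ be the least number of edges that connect every pair of $\sigma$. An online algorithm knows $J$ and must connect each pair before it sees the next. It is $\gamma$-competitive against an oblivious adversary if its expected number of edges is at most $\gamma\OPT_J(\sigma)$ for every fixed $\sigma$. Its running time is unrestricted.

\paragraph{Parameters.}
Fix $c=\lceil1/\varepsilon\rceil$, and let $m$ be a sufficiently large integer. Asymptotic notation refers to $m\to\infty$ with $c$ fixed, and logarithms are binary. Put
\[
  r=m^c,\qquad R=r^m,\qquad d=m(r-1),\qquad L=4d,\qquad
  \rho=\bigl\lceil R^{3/(2c)}\bigr\rceil,\qquad W=\rho^c .
\]
Thus $R^{3/2}\le W\le2^cR^{3/2}$. Choose a prime $p$ with $2Lr<p\le4Lr$. Let $M=2L(mr^2+c\rho^2)$ and
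\[
  U=\Z_p^m\times\Z_{2L\rho}^{\,c}\times\Z_M,\qquad N=|U|,\qquad D=RNW .
\]
The elements of $U$ are \emph{positions}, and $x(u)\in\F_p^m$ denotes the first $m$ coordinates of $u\in U$. The number of demands will be $D$.

Let $q$ be the least power of $p$ with $q\ge2^{L+1}D^{d+1}$. Let $\cG$ be the set of univariate polynomials over $\F_q$ of degree at most $d$, and let $I=\{1,3,\dots,2L-1\}$. Since $2L<p$, the $L$ elements $1/i\in\F_p\subseteq\F_q$, $i\in I$, are defined and distinct.

\begin{lemma}[Parameter estimates]
\label{lem:parameters}
We have $L=R^{o(1)}$, $D\le R^{6+5/c}$, and $\log|\cG|=O(d^2\log R)=R^{o(1)}$.
\end{lemma}

\begin{proof}
The first claim follows from $L\le4m^{c+1}$ and $R=m^{cm}$. Next,
\[
  p^m\le(16mr^2)^m=R^{2+1/c+o(1)},\qquad
  (2L\rho)^c=R^{3/2+o(1)},\qquad M=R^{3/c+o(1)} .
\]
Hence $N\le R^{7/2+4/c+o(1)}$ and $D\le R^{6+4/c+o(1)}$. It follows that $\log q=O(d\log R)$, and $|\cG|=q^{d+1}$.
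\end{proof}

Let $Y=\{0,\dots,r-1\}^m$ be the set of \emph{targets} and $K=\{0,\dots,\rho-1\}^c$ the set of \emph{keys}, so $|Y|=R$ and $|K|=W$. A target $y$ and a key $\kappa$ define the \emph{direction}
\[
  v(y,\kappa)=\bigl(y,\ \kappa,\ \|y\|_2^2+\|\kappa\|_2^2\bigr).
\]
This is an integer vector, which we also regard as an element of $U$.

\begin{lemma}[Straight paths]
\label{lem:convex}
If directions $v,v_1,\dots,v_{2L}$ satisfy $v_1+\dots+v_{2L}=2Lv$ in $U$, then $v_j=v$ for every $j$.
\end{lemma}

\begin{proof}
Every coordinate of a sum of $2L$ directions is nonnegative and smaller than its modulus. So the equation holds over the integers. Write $v_j=(a_j,\|a_j\|_2^2)$ and $v=(a,\|a\|_2^2)$. Then
\[
  \sum_j\|a_j-a\|_2^2=\sum_j\|a_j\|_2^2-2\Bigl\langle\sum_ja_j,a\Bigr\rangle+2L\|a\|_2^2=(2L-4L+2L)\|a\|_2^2=0 . \qedhere
\]
\end{proof}

Let $\cP$ be the space of $m$-variate polynomials over $\F_q$ with degree less than $r$ in each variable. They have total degree at most $d$. We view $Y$ as a subset of $\F_p^m$.

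\begin{lemma}[Independent evaluations]
\label{lem:independent}
For a uniformly random $P\in\cP$, the values $P(y)$, $y\in Y$, are independent and uniform in $\F_q$.
\end{lemma}

\begin{proof}
Lagrange interpolation in each variable shows that the linear map $P\mapsto(P(y))_{y\in Y}$ is onto. Both spaces have dimension $R$, so it is a bijection.
\end{proof}

We say that a set $O\subseteq\F_q$ \emph{explains} $b\in\F_q$ if some $g\in\cG$ has $g(0)=b$ and $g(1/i)\in O$ for more than $d$ indices $i\in I$.

\begin{lemma}[Few values are explained]
\label{lem:explained}
A set $O$ with $|O|\le D$ explains at most $q/2$ values.
\end{lemma}

\begin{proof}
A polynomial in $\cG$ is determined by its values at any $d+1$ points. So at most $\binom{L}{d+1}|O|^{d+1}\le2^LD^{d+1}\le q/2$ polynomials have $g(1/i)\in O$ for more than $d$ indices.
\end{proof}

\section{The hard instance}
\label{sec:instance}

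The graph $J$ has layers $0,1,\dots,2L$, in addition to its terminals. We first define it for arbitrary hash functions, and fix these functions in Lemma~\ref{lem:hash}.

\paragraph{Lanes.}
A \emph{lane} is a triple $\ell=(u,y,\kappa)\in U\times Y\times K$. Its target is $y$, and its position in layer $i$ is
\[
  \ell(i)=u+i\,v(y,\kappa).
\]
Each target has $NW$ lanes. Exactly $W$ of them have a given position in a given layer, one for each key. For every lane $\ell$ and every $i\in I$ there is a hash function $h_{\ell,i}:\cG\to[W]$.

\paragraph{Labels.}
Every label is represented by its own directed path, called its \emph{chain}. The chains are vertex-disjoint.
\begin{itemize}
\item For even $i\in\{0,\dots,2L\}$, $u\in U$, $y\in Y$ and $g\in\cG$, there is a \emph{line label} $(i,u,y,g)$ with target $y$. Its chain has $W$ edges.
\item For $i\in I$, $u\in U$, $\mu\in[W]$ and $z\in\F_q$, there is a \emph{point label} $(i,u,\mu,z)$. Its chain has $R$ edges. We call $(i,u,\mu)$ its \emph{slot} and $z$ its \emph{symbol}.
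\end{itemize}
In both cases $(i,u)$ is the \emph{location} of the label. A label is \emph{bought} once all edges of its chain are bought. An edge into a label enters the first vertex of its chain, and an edge out of a label leaves the last vertex.

\paragraph{Connectors and terminals.}
For every lane $\ell$ with target $y$, every $i\in I$ and every $g\in\cG$, we add two edges, called \emph{connectors of $\ell$}:
\begin{equation}
\label{eq:connectors}
  \bigl(i-1,\ \ell(i-1),\ y,\ g\bigr)\ \longrightarrow\
  \bigl(i,\ \ell(i),\ h_{\ell,i}(g),\ g(1/i)\bigr)\ \longrightarrow\
  \bigl(i+1,\ \ell(i+1),\ y,\ g\bigr).
\end{equation}
For every such lane and every $b\in\F_q$, we add vertices $\src_{\ell,b}$ and $\snk_{\ell,b}$. For each $g\in\cG$ with $g(0)=b$, we add the edges
\[
  \src_{\ell,b}\longrightarrow(0,\ell(0),y,g),\qquad
  (2L,\ell(2L),y,g)\longrightarrow\snk_{\ell,b}.
\]
There are no other edges. The graph is acyclic, and every source--sink path traverses exactly one entire chain in each layer.

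\paragraph{The online demand sequence.}
Fix an ordering $y_1,\dots,y_R$ of $Y$. Choose $P\in\cP$ uniformly at random and put $b_t=P(y_t)$. The sequence $\sigma(P)$ has $R$ rounds. Round $t$ presents, in a fixed order, the demands
\[
  (\src_{\ell,b_t},\ \snk_{\ell,b_t})\qquad\text{for all lanes $\ell$ with target $y_t$.}
\]
There are $RNW=D$ demands in total. The graph does not depend on $P$.

\paragraph{Properties of the instance.}
The next two lemmas hold for every choice of hash functions.

\begin{lemma}[Paths stay in their lanes]
\label{lem:paths}
Let $\ell$ be a lane with target $y$, and suppose the bought edges connect $\src_{\ell,b}$ to $\snk_{\ell,b}$. Then there are $g_0,g_2,\dots,g_{2L}\in\cG$ with $g_0(0)=g_{2L}(0)=b$ such that:
\begin{enumerate}
\item for each even $i$, the line label $(i,\ell(i),y,g_i)$ is bought;
\item for each $i\in I$, the point labels $(i,\ell(i),h_{\ell,i}(g),g(1/i))$ for $g=g_{i-1}$ and $g=g_{i+1}$ coincide, and this label is bought.
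\end{enumerate}
\end{lemma}

\begin{proof}
Take a path of bought edges. It uses $2L$ connectors. Let the $j$th one be a connector of lane $\ell_j$, and let $v_j$ be the direction of that lane. This connector adds $v_j$ to the position. The path starts at position $\ell(0)$ and ends at position $\ell(2L)$, so $\sum_jv_j=2Lv$ in $U$, where $v$ is the direction of $\ell$. By Lemma~\ref{lem:convex}, every $v_j$ equals $v$.

The path is therefore at position $\ell(j)$ in layer $j$. A lane is determined by its direction and its position in one layer, so $\ell_j=\ell$ for all $j$. Let $g_i$ be the polynomial of the line label used in layer $i$. The claims now follow from~\eqref{eq:connectors} and the definition of the terminal edges.
\end{proof}

\begin{lemma}[Offline optimum]
\label{lem:offline}
For every $P\in\cP$ we have $\OPT_J(\sigma(P))\le5DL$.
\end{lemma}

\begin{proof}
In every slot $(i,u,\mu)$, buy the point label with symbol $P(x(u)/i)$. This costs $LNW\cdot R=DL$. For every even $i$, position $u$ and target $y$, buy the line label $(i,u,y,g)$ with
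\[
  g(s)=P\bigl(y+s\,(x(u)-iy)\bigr).
\]
This polynomial has degree at most $d$. These labels cost $(L+1)NR\cdot W=D(L+1)$.

Consider a lane $\ell$ with target $y_t$, and put $x_0=x(\ell(0))$. Then $x(\ell(i))=x_0+iy_t$. So in every even layer, the label bought for position $\ell(i)$ and target $y_t$ has the same polynomial $g(s)=P(y_t+sx_0)$. It satisfies $g(0)=b_t$, and for $i\in I$,
\[
  g(1/i)=P\bigl((x_0+iy_t)/i\bigr)=P\bigl(x(\ell(i))/i\bigr).
\]
Thus every label on the route of $g$ along $\ell$ is bought. Buying $2L$ connectors and two terminal edges serves the demand. The total cost is at most $DL+D(L+1)+D(2L+2)\le5DL$.
\end{proof}

\paragraph{Choosing the hash functions.}
The algorithm knows the hash functions, so we need a property that holds for all cheap sets of labels simultaneously.

\begin{definition}[Small pairs and blocked lanes]
\label{def:blocked}
Fix a target $y$, a set $G$ of line labels with target $y$, and a set $Z$ of slots. The pair $(G,Z)$ is \emph{small} if
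\[
  |G|\le\frac{NR}{16L}\qquad\text{and}\qquad|Z|\le\frac{NW}{4L}.
\]
For a lane $\ell$ with target $y$ and an even $i$, let $G_{\ell,i}=\{g:(i,\ell(i),y,g)\in G\}$. A \emph{walk} in $\ell$ is a sequence $g_0,g_2,\dots,g_{2L}$ with $g_i\in G_{\ell,i}$ such that $h_{\ell,i}(g_{i-1})=h_{\ell,i}(g_{i+1})$ for all $i\in I$. It \emph{switches} at $i$ if $g_{i-1}\ne g_{i+1}$. The lane is \emph{blocked} for $(G,Z)$ if both of the following hold:
\begin{enumerate}
\item[(B1)] every walk in $\ell$ switches at most once;
\item[(B2)] for every $g\in G_{\ell,0}\cup G_{\ell,2L}$, fewer than $d$ of the slots $(i,\ell(i),h_{\ell,i}(g))$, $i\in I$, belong to $Z$.
\end{enumerate}
\end{definition}

\begin{lemma}[Some lane is always blocked]
\label{lem:hash}
The hash functions can be chosen so that, for every target $y$ and every small pair $(G,Z)$ for $y$, some lane with target $y$ is blocked.
\end{lemma}

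\begin{proof}
Choose all values $h_{\ell,i}(g)$ independently and uniformly from $[W]$. Fix $y$ and a small pair $(G,Z)$, and put $\Lambda=R/(4L)$.

\emph{Light lanes.} Call a location \emph{heavy} if it contains more than $\Lambda$ labels of $G$, or more than $W/64$ slots of $Z$. The number of heavy locations is at most
\[
  \frac{|G|}{\Lambda}+\frac{64|Z|}{W}\le\frac N4+\frac{16N}{L}\le\frac N2 .
\]
Each location lies on $W$ lanes with target $y$. So at least $NW/2$ of these lanes meet no heavy location. Call them \emph{light}; this notion does not depend on the hash functions. Fix a light lane $\ell$.

\emph{Condition (B1).} A sequence $g_0,g_2,\dots,g_{2L}$ with $g_i\in G_{\ell,i}$ and exactly $s$ switches is specified by the switching indices and the polynomial on each of its $s+1$ constant stretches. There are at most $L^s\Lambda^{s+1}$ such sequences. Each is a walk with probability $W^{-s}$, since it needs a collision of two distinct polynomials under each of $s$ independent functions. We have $L\Lambda/W\le1/2$ and $W^2\ge R^3$. Hence (B1) fails with probability at most
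\[
  \sum_{s\ge2}\frac{L^s\Lambda^{s+1}}{W^s}\le\frac{2L^2\Lambda^3}{W^2}\le\frac1{32L}\le\frac18 .
\]

\emph{Condition (B2).} There are at most $2\Lambda\le R$ polynomials to consider. For each of them, the $L$ slots in question belong to $Z$ independently, each with probability at most $1/64$. Since $L=4d$ and $R=r^m\le2^{m(r-1)}=2^d$, condition (B2) fails with probability at most
\[
  R\cdot2^L\cdot64^{-d}=R\cdot4^{-d}\le2^{-d}\le\frac18 .
\]

\emph{Union bound.} A light lane fails to be blocked with probability at most $1/4$. Different lanes have independent hash functions. So the probability that no lane is blocked is at most $4^{-NW/2}=2^{-NW}$.

A set of size $S$ has at most $(S+1)^a$ subsets of size at most $a$. There are $(L+1)N|\cG|$ line labels with target $y$. By Lemma~\ref{lem:parameters}, the number of choices for $G$ is therefore at most
\[
  2^{NR\cdot R^{o(1)}}\le2^{NW/4}.
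\]
There are $LNW$ slots, and $\log(LNW+1)=O(m\log m)\le L$. So there are at most $2^{NW/4}$ choices for $Z$. Summing over all targets and small pairs, the probability of failure is at most $R\cdot2^{NW/2}\cdot2^{-NW}<1$.
\end{proof}

From now on, $J$ is the graph given by one fixed choice of hash functions with this property.

\section{The lower bound}
\label{sec:lower}

Fix a deterministic online algorithm and run it on $\sigma(P)$. A label is \emph{bought in round $t$} if its chain becomes complete during that round. We use the following notation.
\begin{itemize}
\item $C_t$ is the number of edges bought by the end of round $t$, with $C_0=0$.
\item $O_t$ is the set of symbols of all point labels bought before round $t$.
\item $G_t$ is the set of line labels with target $y_t$ bought at any time up to the end of round $t$.
\item $Z_t$ is the set of slots in which some point label is bought in round $t$.
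\end{itemize}
Define the \emph{charge} of round $t$ as $X_t=W|G_t|+R|Z_t|$. The sets $G_t$ have different targets, and each point label is bought in at most one round. Since chains are disjoint,
\begin{equation}
\label{eq:charges}
  C_R\ge\sum_{t=1}^RX_t .
\end{equation}

\begin{lemma}[An unexplained value is expensive]
\label{lem:round}
If $O_t$ does not explain $b_t$, then $X_t\ge D/(16L)$.
\end{lemma}

\begin{proof}
If $(G_t,Z_t)$ is not small, then $W|G_t|>D/(16L)$ or $R|Z_t|>D/(4L)$, and we are done. Suppose that it is small. By Lemma~\ref{lem:hash}, some lane $\ell$ with target $y_t$ is blocked for $(G_t,Z_t)$.

The demand of $\ell$ is connected at the end of round $t$. Lemma~\ref{lem:paths} gives polynomials $g_0,g_2,\dots,g_{2L}$ that form a walk in $\ell$. By (B1), each of them equals $g_0$ or $g_{2L}$. So there is $g\in\{g_0,g_{2L}\}$ such that $g_{i-1}=g$ for at least $L/2=2d$ indices $i\in I$. For each of these indices, the point label
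\[
  \bigl(i,\ \ell(i),\ h_{\ell,i}(g),\ g(1/i)\bigr)
\]
is bought by the end of round $t$.

We have $g(0)=b_t$, and $O_t$ does not explain $b_t$. Hence at most $d$ of these labels have their symbol in $O_t$. The others, at least $d$ of them, were not bought before round $t$. Their slots therefore belong to $Z_t$, which contradicts (B2).
\end{proof}

\begin{proposition}[Deterministic distributional lower bound]
\label{prop:distributional}
Every deterministic online algorithm satisfies $\E_P[C_R]\ge RD/(64L)$.
\end{proposition}

\begin{proof}
The claim is immediate if $\Prb[C_R\ge RD]\ge1/2$. Otherwise $\Prb[C_{t-1}<RD]>1/2$ for every $t$.

Condition on values $b_1,\dots,b_{t-1}$ for which $C_{t-1}<RD$. They determine $O_t$. Each point label costs $R$, so $|O_t|\le D$. By Lemma~\ref{lem:independent}, $b_t$ is still uniform in $\F_q$. By Lemma~\ref{lem:explained}, it is unexplained with probability at least $1/2$. Lemma~\ref{lem:round} now gives
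\[
  \E[X_t]\ge\frac12\cdot\frac12\cdot\frac{D}{16L}.
\]
Sum over the $R$ rounds and apply~\eqref{eq:charges}.
\end{proof}

We can now prove the main theorem.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Given a large $k$, take the largest $m$ for which $R=m^{cm}$ satisfies $R^{6+5/c}\le k$, and let $J$ be the graph of Section~\ref{sec:instance}. By Lemma~\ref{lem:parameters}, every $\sigma(P)$ has $D\le k$ demands.

Let $\mathcal A$ be a randomized algorithm. Apply Proposition~\ref{prop:distributional} for each fixed random tape and average over the tape. Since $\cP$ is finite, some fixed $P^*\in\cP$ satisfies
\[
  \E_\omega[\cost_{\mathcal A}(\sigma(P^*),\omega)]\ \ge\ \frac{RD}{64L}\ \ge\ \frac{R}{320L^2}\,\OPT_J(\sigma(P^*)).
\]
The last step is Lemma~\ref{lem:offline}. The sequence $\sigma(P^*)$ does not depend on $\omega$.

Replacing $m$ by $m+1$ changes $R$ to $R^{1+o(1)}$, so $R=k^{1/(6+5/c)-o(1)}$. Moreover $L=R^{o(1)}$ and
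\[
  \frac1{6+5/c}=\frac16-\frac{5}{36c+30}>\frac16-\frac\varepsilon7 .
\]
Hence $R/(320L^2)\ge k^{1/6-\varepsilon}$ for large $k$.

Finally, counting the vertices of line chains, point chains and terminals gives
\[
  n=(L+1)NR|\cG|(W+1)+LNWq(R+1)+2Dq .
\]
By Lemma~\ref{lem:parameters}, $\log n=O(d^2\log R)$. Since $d\le m^{c+1}$ and $m\le\log R\le\log k$, we get $\log n=O((\log k)^{2c+3})$. Thus $C=2c+4$ works.
\end{proof}

\end{document}
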